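\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newcounter{stc}
\newenvironment{stm}[1]{\par\medskip\refstepcounter{stc}\noindent\textbf{(\thestc) #1.}\ \itshape}{\par\medskip}
\newenvironment{txt}[1]{\par\medskip\refstepcounter{stc}\noindent\textbf{(\thestc) #1.}\ }{\par\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\fx}{\mathfrak x}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\graph}{\operatorname{graph}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{center}
{\Large Representation of the causal logic for the Dirac system\\ in an external field}
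\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Castrigiano, De Rosa and Moretti proved that the flux of the free Dirac current is a covariant achronal localization, and hence represents the causal logic. We extend this theorem to external fields, which may be time dependent, unbounded, or have static Coulomb singularities. In every such field the flux is a projection valued measure on each maximal achronal set. It is normalized if and only if no probability escapes to lightlike infinity. In that case it is the only achronal localization that obeys Born's rule at fixed times, and otherwise there is none.

Escape is impossible in every static field with a spectral gap and in every plane wave. For general electromagnetic fields we find the sharp growth conditions. The critical sizes are $|x|^{1/2}$ for a static scalar potential and $|t|^{-1/2}$ for the electric field, both endpoints included, with no restriction on the magnetic field. For central potentials we give an explicit necessary and sufficient condition. A constant field admits the localization if and only if $\mathsf E\cdot\mathsf B=0$ and $|\mathsf E|\le|\mathsf B|$. Finally, every nonzero localization operator of the electron has norm one, which answers a question left open for the free electron.
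\end{abstract}

\section{Introduction}

{\bf Achronal localization.} A relativistic position observable should assign probabilities to the regions of every achronal surface, and should find the particle with certainty on every maximal one. This is Castrigiano's notion of an achronal localization (AL) \cite{C24}. It implies Einstein causality for the probabilities of localization. It is also equivalent to a representation (RCL) of the causal logic of Cegla and Jadczyk \cite{CJ77}.

{\bf The free Dirac system.} Continuing \cite{DM24}, Castrigiano, De Rosa and Moretti \cite{CDM25} constructed AL from conserved currents with sufficient decay. The main theorem of their paper \cite{CDM26} states that the flux of the free Dirac current is a Poincar\'e covariant AL. They also show that it is projection valued, and compress it to the electron subspace. The normalization rests on a non-stationary phase estimate for free wave functions.

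{\bf External fields.} In an external field the Dirac current is still conserved and causal, so one might expect the theorem to hold in every field. This is false. Light cones and light hyperplanes are maximal achronal but are not Cauchy surfaces, and an accelerated charge may never meet them. A classical particle of large kinetic energy $w(t)$ falls behind a light signal by about $\frac{m^2}{2}\int w(t)^{-2}dt$, and this can be finite. The problem is therefore to decide in which fields the theorem holds.

{\bf Earlier work.} Deckert and Merkl \cite{DeM14} treat the unitary Dirac evolution between smooth spacelike Cauchy surfaces, for smooth potentials of compact support. Data on Lipschitz achronal surfaces were considered by H\"ormander \cite{H90} for the wave equation on spatially compact spacetimes. The local Dirac problem on a light cone is solved by H\"afner and Nicolas \cite{HN11}. Lienert and Tumulka \cite{LT20} derive Born's rule on Cauchy surfaces from Born's rule at fixed times, and our uniqueness statement is in their spirit. That an electric field makes charges leave the light front is known from the work of Tomaras, Tsamis and Woodard \cite{TTW00} on light-cone QED.

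For Dirac operators on a half-line, Bessonov and Denisov \cite{BD23} relate propagation at the wave front to the Szeg\H o condition and characterize the latter in terms of the potential. The one-dimensional core of (\ref{central}) is a variant of their criterion, for which we give a direct proof. Other borrowed ideas are credited where they are used.

\subsection*{Achievements of this work}
$\bullet$ In every external field, restriction to a maximal achronal set maps the state space onto the square integrable data on that set, and the flux is projection valued (\ref{flux}).

\noindent$\bullet$ The main theorem (\ref{main}) says that an AL compatible with Born's rule exists if and only if a no-escape condition NE holds. The AL is then unique. It is covariant (\ref{cov}), it gives an RCL, and it is a flux for all states. The theorem of \cite{CDM26} is the case of zero field.

\noindent$\bullet$ NE holds for every static field with a spectral gap (\ref{gap}), under a growth condition (\ref{growth}), and for all plane waves (\ref{plane}). This covers Coulomb potentials of any charge and arbitrary static magnetic fields.

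\noindent$\bullet$ The growth condition is optimal for static fields (\ref{sharpV}) and for time-dependent ones (\ref{sharpE}). Central potentials (\ref{central}) and constant fields (\ref{constant}) are decided completely.

\noindent$\bullet$ The localization operator of the electron has norm one for every achronal region of positive measure (\ref{normone}). For bounded open subsets of a light hyperplane this is left open in \cite{CDM26}.

\section{Notations and notions}

{\bf Achronal sets.} Events are written $\fx=(x_0,x)\in\R^4$. Put $\varpi(\fx):=x$ and $\hat x:=x/|x|$. A set is achronal if $|x_0-y_0|\le|x-y|$ for any two of its points. Every achronal set lies in a maximal one, and the maximal ones are the sets $\Lambda=\graph\tau$ with $\tau:\R^3\to\R$ a $1$-Lipschitz function \cite{C24}. The letter $\tau$ always denotes such a function. The part of $\Lambda$ above $B\subset\R^3$ is $\Lambda_B$.

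{\bf AL and RCL.} An AL assigns a nonnegative operator $T(\Delta)$ to every achronal Borel set $\Delta$, in such a way that $T$ is a measure with $T(\Lambda)=I$ on every maximal achronal set $\Lambda$. Two events are orthogonal if they are distinct and not timelike separated. The causal logic is the lattice of Borel sets $M$ which equal their completion $M^\wedge:=M^{\perp\perp}$. An RCL is a normalized $\sigma$-orthoadditive map $F$ from this lattice to the nonnegative operators. Every element of the causal logic has the form $\Delta^\wedge$, and $F(\Delta^\wedge)=T(\Delta)$ is a one-to-one correspondence between AL and RCL \cite[(19), (20)]{C24}.

{\bf Dirac operator.} Let $\cH:=L^2(\R^3,\C^4)$, $m>0$ and $H_0:=-i\alpha\cdot\nabla+\beta m$. The matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are anticommuting Hermitian involutions. The current of $\psi$ is $J_0:=|\psi|^2$, $J:=\psi^*\alpha\psi$. The charge is absorbed into the potentials. The electric and magnetic fields are $\mathsf E$ and $\mathsf B$. Limits of bounded operators are strong limits.

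\section{The Dirac system in an external field}

\begin{txt}{Definition}\label{field}
An \textbf{external field} consists of the following.
\begin{itemize}
\item A closed null set $Z\subset\R^3$ and a Hermitian matrix function $\cV$ which is locally bounded on $\R^3\setminus Z$.
\item A self-adjoint extension $H$ of $(H_0+\cV)|_{C_c^\infty(\R^3\setminus Z,\C^4)}$ whose domain is invariant under multiplication by bounded Lipschitz functions.
\item A Hermitian matrix function $\cW$ which is locally bounded on $\R^4$.
\end{itemize}
All functions are Borel. The Hamiltonian is $H+\cW(t)$. The field is \textbf{static} if $\cW=0$. It is \textbf{electromagnetic} if $\cV$ and $\cW$ are real combinations of $1,\alpha_1,\alpha_2,\alpha_3$. We then write $\cV+\cW=V-\alpha\cdot A$.
\end{txt}

By ellipticity every $\psi\in\dom H$ is locally $H^1$ off $Z$, where $H\psi=(H_0+\cV)\psi$. Hence for bounded Lipschitz $f$
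\begin{equation}\label{comm}
H(f\psi)=fH\psi-i(\alpha\cdot\nabla f)\psi .
\end{equation}

\begin{txt}{Remark}
If $Z=\emptyset$, cutting off at infinity shows that $H_0+\cV$ is essentially self-adjoint, and its closure qualifies as $H$. If $Z=\{0\}$, every self-adjoint extension qualifies. Indeed, for $\psi$ in the domain of the adjoint, cut off $(f-f(0))\psi$ at $|x|=\epsilon$ and at $|x|=1/\epsilon$. The error in the graph norm tends to zero because $f-f(0)=O(|x|)$. So $(f-f(0))\psi$ lies in the domain of the closure. In particular Coulomb potentials of any charge are admitted.
\end{txt}

Let $\Xi\in L^1_{loc}(\R,\cH)$. A \textbf{solution with source} $\Xi$ is a function $\psi\in C(\R,\cH)$ which satisfies $i\dot\psi=H\psi+\Xi$ in Duhamel's integrated form. Its regularization $\psi^\epsilon:=(1+i\epsilon H)^{-1}\psi$ has the source $(1+i\epsilon H)^{-1}\Xi$ and lies in $W^{1,1}_{loc}(\R,\cH)\cap C(\R,\dom H)$. As $\epsilon\to0$, $\psi^\epsilon\to\psi$ locally uniformly in time, and the sources converge in $L^1_{loc}(\R,\cH)$.

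\begin{stm}{Lemma}
For a solution with source $\Xi$ and a bounded real Lipschitz function $f$ on $\R^4$,
\begin{equation}\label{balance}
\int f|\psi|^2\,d^3x\,\Big|_{s}^{t}=\int_s^t\!\!\int\Big(\psi^*(\partial_0f+\alpha\cdot\nabla f)\psi+2f\Im\psi^*\Xi\Big)\,d^3x\,dx_0 .
\end{equation}
\end{stm}
\begin{proof}
By \eqref{comm}, $2\Im\langle f\varphi,H\varphi\rangle=\langle\varphi,(\alpha\cdot\nabla f)\varphi\rangle$ for $\varphi\in\dom H$. So \eqref{balance} holds for $\psi^\epsilon$ by differentiation in time. Let $\epsilon\to0$.
\end{proof}

If $\cW$ is bounded, the Dyson series gives for each initial value exactly one solution with source $\cW\psi$. For this solution the last term of \eqref{balance} vanishes. Taking $f=1$ shows that the norm is conserved. Taking for $f$ an increasing function of $|x|-|x_0-s|$ shows that supports spread with speed at most one.

For general $\cW$ and compactly supported initial values, we may therefore cut off $\cW$ far away without changing the solution on a given bounded time interval. The resulting isometries extend to a unitary propagator $U(t,s)$. We call $\psi(t):=U(t,0)\psi$ the \textbf{wave function} of $\psi\in\cH$. It satisfies \eqref{balance} without the last term. \textbf{Born's rule} at time $t$ is expressed by the projections
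\[
T_t(B):=U(t,0)^*\,1_B\,U(t,0),\qquad B\subset\R^3\ \text{Borel}.
\]

\section{Flux through maximal achronal sets}

Put $\cN:=1-\alpha\cdot\nabla\tau\ge0$. This matrix has rank $4$ where $|\nabla\tau|<1$ and rank $2$ where $|\nabla\tau|=1$. The space of data on $\graph\tau$ is
\[
\cK_\tau:=\{g\in\cH:\ g(x)\in\ran\cN(x)\ \text{for almost all }x\}.
\]

\begin{stm}{Lemma}\label{trace}
Let $\tau$ be bounded and let $\psi$ be a solution with source $\Xi$. The map $s\mapsto\cN^{1/2}\psi(\tau(\cdot)+s,\cdot)$, defined for almost all $s$, has a continuous version with values in $\cK_\tau$. Its value $R_\tau\psi$ at $s=0$ satisfies, for $t_0\le\inf\tau$,
\begin{align}
\|R_\tau\psi\|^2&=\|\psi(t_0)\|^2+2\Im\int_{t_0<x_0<\tau(x)}\psi^*\Xi\,d^4x,\label{tr1}\\
\|R_\tau\psi\|&\le\|\psi(t_0)\|+\int_{t_0}^{\sup\tau}\|\Xi(t)\|\,dt.\label{tr2}
\end{align}
\end{stm}
\begin{proof}
Since $\psi^\epsilon\in W^{1,1}_{loc}(\R,\cH)$, it has a version which is continuous in $t$ for almost all $x$ and is dominated on bounded time intervals by an $L^2$ function of $x$. This gives the continuity for $\psi^\epsilon$.

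Let $\theta_\delta$ be $1$ on $(-\infty,0]$, zero on $[\delta,\infty)$ and linear in between. Use \eqref{balance} with $f=\theta_\delta(x_0-\tau(x))$, for which $\partial_0f+\alpha\cdot\nabla f=\theta_\delta'\,\cN$. As $\delta\to0$ we get \eqref{tr1} for $\psi^\epsilon$. Then \eqref{tr2} follows from $\|\psi^\epsilon(t)\|\le\|\psi^\epsilon(t_0)\|+\int_{t_0}^t\|(1+i\epsilon H)^{-1}\Xi\|$.

Apply \eqref{tr2} to $\tau+s$ and to differences of regularizations. It shows that the maps belonging to $\psi^\epsilon$ converge locally uniformly in $s$. Their limit has the stated properties.
\end{proof}

Let $\tau$ be bounded. For wave functions with compactly supported initial values, \eqref{tr1} gives $\|R_{\tau+s}\psi\|=\|\psi\|$ for all $s$. By approximation the continuous version exists for every wave function, and $R_\tau:\cH\to\cK_\tau$ is an isometry.

If $\tau=\tau'$ on a Borel set $B$, then $\nabla\tau=\nabla\tau'$ almost everywhere on $B$. Therefore
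\begin{equation}\label{local}
1_BR_\tau=1_BR_{\tau'} .
\end{equation}
For unbounded $\tau$ put $\tau_n:=\max\{-n,\min\{\tau,n\}\}$ and define $R_\tau\psi:=R_{\tau_n}\psi$ on $\{|\tau|\le n\}$. Then $R_\tau:\cH\to\cK_\tau$ is a contraction, and \eqref{local} remains true. So the \textbf{flux operator}
\[
T(\Delta):=R_\tau^*\,1_{\varpi(\Delta)}\,R_\tau,\qquad\Delta\subset\graph\tau\ \text{Borel},
\]
depends only on $\Delta$. It satisfies $T(\{t\}\times B)=T_t(B)$. If the wave function is continuous, one has the formula of \cite{CDM26},
\begin{equation}\label{formula}
\langle\psi,T(\Delta)\psi\rangle=\int_{\varpi(\Delta)}\big(J_0-J\cdot\nabla\tau\big)(\tau(x),x)\,d^3x .
\end{equation}

\begin{stm}{Theorem}\label{flux}
In every external field the following holds for every $\Lambda=\graph\tau$.
\begin{itemize}
\item[\rm(a)] The projections $Q(t):=T_t(\{\tau\le t\})$ satisfy $T(\Lambda_{\{s<\tau\le t\}})=Q(t)-Q(s)$ for $s<t$. Hence
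\begin{equation}\label{defect}
I-T(\Lambda)=\lim_{t\to\infty}T_t(\{\tau>t\})+\lim_{t\to-\infty}T_t(\{\tau\le t\}).
\end{equation}
\item[\rm(b)] $R_\tau R_\tau^*$ is the identity of $\cK_\tau$. Hence $T$ is a projection valued measure on $\Lambda$, not necessarily normalized.
\end{itemize}
\end{stm}
\begin{proof}
(a) Let $\tau$ be bounded. Since $R_{\min\{\tau,t\}}$ is isometric, \eqref{local} gives
\[
\|\psi\|^2=\|1_{\{\tau\le t\}}R_\tau\psi\|^2+\|1_{\{\tau>t\}}\psi(t)\|^2 .
\]
This means
\begin{equation}\label{Q}
R_\tau^*1_{\{\tau\le t\}}R_\tau=Q(t),
\end{equation}
and (a) follows. For unbounded $\tau$ use $\tau_n$ with $n>|s|+|t|$.

(b) First let $\tau$ be bounded. We show that the isometry $R:=R_\tau$ is onto. Put $P:=1_{\{\tau\le t\}}$. By \eqref{Q}, $R^*PR$ is a projection, so $R^*P(I-RR^*)PR=0$. Thus $P$ leaves the closed space $\ran R$ invariant.

Fix $\varphi\in\dom H$ with compact support, and $0<\delta<1$. Put $B_k:=\{k\delta<\tau\le(k+1)\delta\}$ for $k\in\mathbb Z$. Only $O(1/\delta)$ of these sets are nonempty. For such $k$ let $\psi_k$ be the wave function with $\psi_k(k\delta)=\varphi$. Then $\psi_k-\varphi$ vanishes at time $k\delta$ and has the source $H\varphi+\cW\psi_k$. On $[k\delta,(k+1)\delta]$ this source is bounded in norm by a constant $K$ independent of $k$ and $\delta$. Apply \eqref{tr2} to $\tau$ truncated to this interval:
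\[
\|1_{B_k}(R\psi_k-\cN^{1/2}\varphi)\|\le K\delta .
\]
So the element $\sum_k1_{B_k}R\psi_k$ of $\ran R$ has distance $O(\delta^{1/2})$ from $\cN^{1/2}\varphi$. Hence $\cN^{1/2}\varphi\in\ran R$. These vectors are dense in $\cK_\tau$.

Now let $\tau$ be arbitrary, and let $g\in\cK_\tau$ vanish outside $\{|\tau|\le n\}$. Then $g\in\cK_{\tau_n}$, and $\psi:=R_{\tau_n}^*g$ has norm $\|g\|$. Moreover $R_\tau\psi=g$ on $\{|\tau|\le n\}$. Since $R_\tau$ is a contraction, this forces $R_\tau\psi=g$ and then $R_\tau^*g=\psi$. Such $g$ are dense, so $R_\tau R_\tau^*=I$. The last claim follows because the multiplications $1_B$ preserve $\cK_\tau$.
\end{proof}

\section{AL and RCL in an external field}

For $a\in\R$ define the \textbf{escape projections}
\[
P_a^\pm:=\lim_{t\to\pm\infty}T_t(\{|x|>|t|-a\}).
\]
By \eqref{defect}, $P_a^\pm=I-T(\graph\tau)$ for the light cone $\tau=\pm(a+|x|)$. So the limits exist. They are projections and increase with $a$. The \textbf{no-escape condition} is
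\begin{equation}
P_a^+=P_a^-=0\quad\text{for all }a\in\R .\tag{NE}
\end{equation}
It suffices to verify it on a dense set of states. Note that $I-T(\Lambda)$ is the projection onto $\ker R_\tau$.

\begin{stm}{Theorem}\label{main}
For every external field the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is an AL $T'$ with $T'(\{t\}\times B)=T_t(B)$ for all $t$ and all Borel sets $B$.
\item[\rm(ii)] The flux $T$ is an AL.
\item[\rm(iii)] $R_\tau:\cH\to\cK_\tau$ is unitary for every $\tau$.
\item[\rm(iv)] NE holds.
\end{itemize}
In this case $T'=T$, and $F(\Delta^\wedge):=T(\Delta)$ is the unique RCL that obeys Born's rule at all times. Both $T$ and $F$ are projection valued.
\end{stm}
\begin{proof}
By (\ref{flux})(b), (ii) and (iii) are equivalent. Clearly (ii) implies (i) and (iv). With $a:=|\tau(0)|+1$ we have $|\tau(x)|<a+|x|$. So \eqref{defect} gives $I-T(\Lambda)\le P_a^++P_a^-$, and (iv) implies (ii).

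Assume (i) and let $\Lambda=\graph\tau$. The graph of $\min\{\tau,t\}$ is the disjoint union of $\Lambda_{\{\tau\le t\}}$ and $\{t\}\times\{\tau>t\}$. Hence $T'(\Lambda_{\{\tau\le t\}})=Q(t)$. By (\ref{flux})(a), $T'$ and $T$ agree on the sets $\Lambda_{\{s<\tau\le t\}}$. Therefore $T(\Lambda)=T'(\Lambda)=I$, which is (ii).

It remains to show $T'=T$. Let $C,D\subset\R^3$ be compact, at distance greater than $2\delta>0$. Let $C^\delta,D^\delta$ be their closed $\delta$-neighbourhoods, and put $B_k:=\{k\delta<\tau\le(k+1)\delta\}$. The sets $\Lambda_{C\cap B_k}$ and $\{k\delta\}\times(\R^3\setminus C^\delta)$ are disjoint, and their union is achronal. This and the same remark for $D$ give
\[
T'(\Lambda_{C\cap B_k})\le T_{k\delta}(C^\delta),\qquad T(\Lambda_{D\cap B_k})\le T_{k\delta}(D^\delta).
\]
The projections on the right are mutually orthogonal. So $T'(\Lambda_{C\cap B_k})T(\Lambda_{D\cap B_l})=0$ for $k=l$. For $k\ne l$ the same holds, since the factors are dominated by the mutually orthogonal projections $T(\Lambda_{B_k})$ and $T(\Lambda_{B_l})$. Summation gives $T'(\Lambda_C)T(\Lambda_D)=0$.

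By inner regularity $T'(\Delta)T(\Lambda\setminus\Delta)=0$ for every Borel set $\Delta\subset\Lambda$. Using this for $\Delta$ and for its complement yields $T'(\Delta)=T'(\Delta)T(\Delta)=T(\Delta)$. The statements on $F$ follow from the correspondence of AL and RCL.
\end{proof}

We turn to covariance. Let $Z=\emptyset$ and $\cU:=\cV+\cW$. For $g\in ISL(2,\C)$ let $s_g$ be the matrix by which $g$ acts on Dirac spinors. Put
\[
\psi_g(\fx):=s_g\,\psi(g^{-1}\fx),\qquad\cU_g(\fx):=(s_g^*)^{-1}\,\cU(g^{-1}\fx)\,s_g^{-1}.
\]
For electromagnetic fields this is the usual transformation of the four-potential.

\begin{stm}{Proposition}\label{cov}
Let $Z=\emptyset$. The map $\psi(0)\mapsto\psi_g(0)$ extends from the compactly supported states to a unitary operator $W_{\cU}(g)$, and
\[
W_{\cU}(g)\,T^{\cU}(\Delta)\,W_{\cU}(g)^{-1}=T^{\cU_g}(g\Delta).
\]
Hence NE is Poincar\'e invariant, and the RCL is covariant in the same sense. NE is also gauge invariant.
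\end{stm}
\begin{proof}
The wave functions with compactly supported initial values are exactly the distributional solutions in $L^2_{loc}(\R^4)$ of $i\partial_0\psi=(H_0+\cU)\psi$ whose support lies in the causal future and past of a compact set. Indeed, such a distributional solution solves the free equation with source $\cU\psi\in L^2_{loc}(\R,\cH)$. So it is given by Duhamel's formula for $H_0$, and it is determined by its initial value because its norm is conserved. The map $\psi\mapsto\psi_g$ takes this class for $\cU$ bijectively onto the class for $\cU_g$.

Let $f\in C_c^\infty(\R^4)$ be real. Using $f\,(1-\theta_\delta(x_0-\tau(x)))$ in \eqref{balance} and letting $\delta\to0$, we get
\[
\int f(\tau(x),x)\,|R_\tau\psi|^2\,d^3x=-\int_{x_0>\tau(x)}(J_0\,\partial_0f+J\cdot\nabla f)\,d^4x .
\]
The current transforms as a four-vector, and $\{x_0>\tau(x)\}$ is the chronological future of $\graph\tau$. So the flux of $\psi_g$ through $g\Delta$ equals the flux of $\psi$ through $\Delta$.

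By \eqref{defect} and the finite speed of propagation, $T(\Delta)=I$ for every spacelike hyperplane $\Delta$. Taking $g\Delta=\{x_0=0\}$ shows $\|\psi_g(0)\|=\|\psi(0)\|$. This proves the formula. Invariance of NE follows from (\ref{main}). A gauge transformation does not change $|\psi|^2$, and NE refers only to this density.
\end{proof}

For a static field fix $\lambda_0\in\R$, typically in a gap of the spectrum of $H$. Let $\cH^e:=1_{(\lambda_0,\infty)}(H)\cH$ be the \textbf{electron space}. The compressions $T^e$ and $F^e$ of $T$ and $F$ to $\cH^e$ are an AL and an RCL whenever NE holds.

\section{Fields that admit an AL}

\subsection{Static fields with a spectral gap}

The following is an application of the translation representation of Lax and Phillips \cite{LP67}.

\begin{stm}{Theorem}\label{gap}
If a static field violates NE, then the absolutely continuous spectrum of $H$ is all of $\R$. In particular NE holds whenever the spectrum of $H$ has a gap.
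\end{stm}
\begin{proof}
We have $e^{isH}T_t(B)e^{-isH}=T_{t+s}(B)$, and hence
\[
e^{isH}P_a^\pm e^{-isH}=P^\pm_{a\pm s}.
\]
If $\psi$ is supported in $\{|x|\le\rho\}$, then $P_a^\pm\psi=0$ for $a\le-\rho$. So $P_a^\pm\to0$ as $a\to-\infty$.

Suppose that $P:=\lim_{a\to\infty}P_a^+$ is not zero. Then $P$ reduces $H$, and $(P_a^+)$ is a spectral family in $P\cH$ which is shifted by $e^{isH}$. By the Stone--von Neumann theorem, the part of $H$ in $P\cH$ is unitarily equivalent to a multiple of $-i\,d/du$ in $L^2(\R)$. The same argument applies to $P_a^-$.
\end{proof}

The free Hamiltonian has the gap $(-m,m)$. So (\ref{main}), (\ref{cov}), (\ref{gap}) and \eqref{formula} contain the main theorem of \cite{CDM26}, together with its projection valuedness. If $Z=\emptyset$ and $\cV=-\alpha\cdot A$, then $H\beta+\beta H=2m$, whence $\|H\psi\|\ge m\|\psi\|$. Thus NE holds in every static magnetic field.

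\subsection{The growth condition}

Only the \textbf{wave zones} $\Omega_a:=\{\fx:\ \big||x_0|-|x|\big|\le a\}$ matter.

\begin{stm}{Theorem}\label{growth}
Consider an electromagnetic field with $Z$ bounded. Let $\cW$ be continuously differentiable in $x_0$, with $\partial_0\cW$ locally bounded. Suppose that for every $a>0$ there are locally bounded functions $b,c$ and numbers $v_n$ such that almost everywhere on $\Omega_a$
\[
|\partial_0V|+|\hat x\cdot\partial_0A|\le b(|x_0|),\qquad|\partial_0A|\le c(|x_0|),
\]
and $|V|\le v_n$ where $n\le|x|<n+1$, for all large $n$. Suppose also that
\[
\sum_nw_n^{-2}=\infty,\qquad w_n:=1+v_n+\int_0^{n+a}b\,dt+\Big(\int_0^{n+a}c^2dt\Big)^{1/2}.
\]
Then NE holds.
\end{stm}
\begin{proof}
The function $\psi(-t)$ solves an equation of the same type, with $-\alpha,-\beta,-V$ in place of $\alpha,\beta,V$. So it suffices to treat $t\to+\infty$. Let $\psi\in\dom H$ be a unit vector with support in $\{|x|\le a\}$. We show that $\delta:=\|P^+_{a-2}\psi\|^2$ is zero. This suffices, since such states are dense and $a$ can be increased. Constants $K$ may depend on $\psi$ and $a$, but not on $t$ or $n$.

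By Phillips' theorem \cite{P53} on bounded, strongly $C^1$ perturbations of a generator, $\psi\in C^1(\R,\cH)\cap C(\R,\dom H)$. Differentiating Duhamel's formula shows that $\phi:=\dot\psi$ is a solution with source $\cW\phi+\dot\cW\psi$. Let $t\ge0$ and $u:=t-|x|$. Both $\psi$ and $\phi$ vanish for $u<-a$. Write $\psi_\pm:=\frac12(1\pm\alpha\cdot\hat x)\psi$, and likewise $\phi_\pm$. Put $\Omega^t:=\Omega_a\cap\{0\le x_0\le t\}$.

(a) \emph{The incoming part is square integrable.} Let $\chi:=\min\{\max\{a-u,0\},2a\}$. Then $\partial_0\chi+\alpha\cdot\nabla\chi$ equals $-(1-\alpha\cdot\hat x)$ for $|u|<a$ and zero for $|u|>a$. By \eqref{balance},
\begin{equation}\label{incoming}
\int_{\Omega^\infty}|\psi_-|^2\,d^4x\le a .
\end{equation}

(b) \emph{Energy estimate.} The part of $\alpha\cdot\dot A$ transverse to $\hat x$ anticommutes with $\alpha\cdot\hat x$. So on $\Omega_a$
\[
|\phi^*\dot\cW\psi|\le b\,|\phi||\psi|+c\,\big(|\phi||\psi_-|+|\phi_-||\psi|\big).
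\]
Put $Y(t)^2:=\max_{0\le s\le t}\int\chi|\phi(s)|^2d^3x$ and $L(t):=\int_0^tb+(\int_0^tc^2)^{1/2}$. For $s\le t$, \eqref{balance}, \eqref{incoming} and the Schwarz inequality give
\[
\int\chi|\phi(s)|^2d^3x+2\|\phi_-\|^2_{L^2(\Omega^s)}\le Y(0)^2+KL(t)\big(Y(t)+\|\phi_-\|_{L^2(\Omega^s)}\big).
\]
Absorbing the last term on the left, we obtain
\begin{equation}\label{energy}
Y(t)\le K(1+L(t)).
\end{equation}

(c) \emph{Escaping probability passes every shell.} Fix a Lipschitz function $\eta\ge0$ with support in $[0,1]$ and integral one. Let $\theta$ be $1$ on $(-\infty,a-2]$, zero on $[a-1,\infty)$ and linear in between. Take $n>a$ so large that $Z\subset\{|x|<n\}$, and put
\[
f_n:=\eta(|x|-n)\,\theta(u),\qquad h_n:=\theta(u)\int_0^{|x|}\eta(r-n)\,dr .
\]
Since $\theta'\le0$, we have $\partial_0h_n+\alpha\cdot\nabla h_n\le f_n$. At time zero $h_n\psi=0$. At large times $h_n=1$ on $\{u<a-2\}$. So \eqref{balance} gives
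\begin{equation}\label{lower}
\delta\le\int_{x_0\ge0}f_n|\psi|^2\,d^4x .
\end{equation}

(d) \emph{The mass turns outgoing into incoming waves.} Multiply the Dirac equation by $\psi^*\beta$ and take the real part. This is the time component of the Gordon decomposition. The vector potential drops out because $\beta\alpha_k$ is skew Hermitian. Off $Z$ we get
\[
m|\psi|^2=\Re(i\psi^*\beta\phi)-V\psi^*\beta\psi+\tfrac12\operatorname{div}(i\psi^*\beta\alpha\psi).
\]
The matrices $\beta$ and $\beta\,\alpha\cdot\hat x$ interchange the two eigenspaces of $\alpha\cdot\hat x$. In particular
\[
\Re(i\psi^*\beta\phi)=2\Re(i\psi_-^*\beta\phi_+)+\partial_0\Re(i\psi_+^*\beta\psi_-).
\]
Multiply by $f_n$ and integrate by parts over $x_0\ge0$. There is no boundary term, since $f_n\psi=0$ at time zero. As $\nabla f_n$ is radial, each resulting term contains a factor $\psi_-$. Hence
\[
m\int_{x_0\ge0}f_n|\psi|^2\le K\int_{S_n}|\psi_-|\,\big(|\phi|+(1+v_n)|\psi|\big),
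\]
where $S_n:=\{n\le|x|<n+1,\ -a\le u\le a-1\}$. On $S_n$ we have $\chi\ge1$ and $n-a\le x_0\le n+a$. So \eqref{energy} and \eqref{lower} give
\[
m\delta\le Kw_n\|\psi_-\|_{L^2(S_n)} .
\]
The sets $S_n$ are disjoint subsets of $\Omega^\infty$. By \eqref{incoming}, $\delta^2\sum_nw_n^{-2}<\infty$. Hence $\delta=0$.
\end{proof}

In particular NE holds for every static electromagnetic field with $Z$ bounded and $V$ bounded near infinity. This includes the Coulomb potential, with any charge and any self-adjoint extension.

\subsection{Central potentials}

\begin{stm}{Theorem}\label{central}
Consider a static field with $Z\subset\{0\}$ and $\cV(x)=V(|x|)$, where $V$ is real and locally bounded on $(0,\infty)$. Put $\Theta(r):=\int_1^rV$. Then NE holds if and only if
\begin{equation}\label{crit}
\int_1^\infty\Big|\int_r^\infty e^{r-s}\,e^{2i\Theta(s)}\,ds\Big|^2dr=\infty .
\end{equation}
\end{stm}
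For constant $V$ the integrand is $(1+4V^2)^{-1}$, in agreement with the classical picture.

\begin{proof}
(a) Let $\psi$ be supported in $\{|x|<\rho\}$, where $\rho\ge1$. For $z=\lambda+iy$ with $y>0$ put
\[
\phi_z:=(H-z)^{-1}\psi=i\int_0^\infty e^{izt}\psi(t)\,dt .
\]
Plancherel's theorem and the substitution $t=r+u$ give
\[
\frac{e^{2yr}}{2\pi}\int\|1_{\{|x|>r\}}\phi_{\lambda+iy}\|^2d\lambda=\int_{-r}^\infty e^{-2yu}\,\|1_{\{|x|>r\}}\psi(r+u)\|^2du .
\]
The last integrand vanishes for $u<-\rho$. By dominated convergence,
\begin{equation}\label{planch}
\lim_{r\to\infty}\frac{e^{2yr}}{2\pi}\int\|1_{\{|x|>r\}}\phi_{\lambda+iy}\|^2d\lambda=\int e^{-2yu}\,\|P_u^+\psi\|^2du .
\end{equation}

(b) Outside the ball of radius $\rho$ we have $(H_0+\cV-z)\phi_z=0$. Expand $\phi_z$ in partial waves \cite[sec.~4.6]{T92}. After a constant unitary change of basis, each partial wave lies in $L^2((\rho,\infty),\C^2)$ and solves the eigenvalue equation of
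\[
-i\sigma_3\partial_r+m\sigma_1+\tfrac{\kappa}{r}\sigma_2+V,\qquad\kappa\in\mathbb Z\setminus\{0\}.
\]
Write it as $(e^{-i\Theta}g_1,e^{i\Theta}g_2)$. With $q:=(m+i\kappa/r)e^{-2i\Theta}$ the equation becomes
\begin{equation}\label{ode}
g_1'=izg_1-i\bar qg_2,\qquad g_2'=-izg_2+iqg_1 .
\end{equation}
Suppose $g\ne0$. The function $j:=|g_1|^2-|g_2|^2$ satisfies $j'=-2y|g|^2$, so $j(r)=2y\int_r^\infty|g|^2>0$. Hence $f:=g_2/g_1$ has modulus less than one, and
\begin{equation}\label{ric}
f'=-2izf+iq+i\bar qf^2,\qquad\big(\log(e^{2yr}j)\big)'=-\frac{4y|f|^2}{1-|f|^2}.
\end{equation}
In particular $e^{2yr}j(r)$ decreases to a limit $j_\infty\ge0$. Put $j_\infty:=0$ if $g=0$. By this monotonicity, \eqref{planch} equals $(4\pi y)^{-1}\int\sum j_\infty\,d\lambda$, where the sum runs over the partial waves.

(c) For $\Re c>0$ put $G_ch(r):=\int_r^\infty e^{c(r-s)}h(s)\,ds$. This operator has norm at most $1/\Re c$ on $L^2(\rho,\infty)$ and on $L^\infty(\rho,\infty)$. On bounded functions $G_c-G_{c'}=(c'-c)G_cG_{c'}$. So whether $G_cq\in L^2$ does not depend on $c$. Since $m>0$ and $\kappa/r\in L^2$, we have $G_cq\in L^2$ if and only if \eqref{crit} fails. As $f$ is bounded, \eqref{ric} gives
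\begin{equation}\label{fix}
f=-iG_c(q+\bar qf^2),\qquad c:=-2iz .
\end{equation}

(d) Assume \eqref{crit}. If some $j_\infty$ were positive, \eqref{ric} would give $f\in L^2$, and \eqref{fix} would give $G_cq\in L^2$. So all $j_\infty$ vanish, and $P_u^+\psi=0$ for all $u$. For $P_u^-$ one uses $(H-\bar z)^{-1}\psi$ instead. The map $(g_1,g_2)\mapsto(\bar g_2,\bar g_1)$ takes solutions of \eqref{ode} for $\bar z$ to solutions for $z$, so the same argument applies.

(e) Assume that \eqref{crit} fails. Take $\kappa=1$, $\mu:=m+1$ and $y:=2\mu$, so that $|q|\le\mu$. Let $g\ne0$ be any square integrable solution of \eqref{ode} with $\Im z=y$. By \eqref{fix}, $|f|\le\frac12$, and then
\[
|f|\le|G_cq|+\tfrac{\mu}{2}\,G_{2y}|f| .
\]
The operator $\frac\mu2G_{2y}$ preserves positivity and has norm at most $\frac18$ on $L^2$ and on $L^\infty$. Iteration yields $|f|\le\sum_{k\ge0}(\frac\mu2G_{2y})^k|G_cq|\in L^2$. By \eqref{ric}, $j_\infty>0$.

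By Weyl's theorem the radial equation for $z=iy$ has a nonzero solution which is square integrable at infinity. Let $\phi$ be the corresponding partial wave, cut off smoothly near the origin. Then $\phi\in\dom H$, the state $\psi:=(H-iy)\phi$ has compact support, and $\phi_{iy}=\phi$. By continuity this partial wave of $\phi_{\lambda+iy}$ is nonzero on $(\rho,\infty)$ for all small $|\lambda|$. So \eqref{planch} is positive, and NE fails.
\end{proof}

\begin{stm}{Corollary}\label{sharpV}
Let $v_n\ge1$ be any sequence. Consider the static electromagnetic fields with $Z$ bounded, $A$ arbitrary, and $|V(x)|\le v_n$ for $n\le|x|<n+1$ and all large $n$. All of them satisfy NE if and only if $\sum_nv_n^{-2}=\infty$. The potential $V=\pm|x|^\gamma$ with $\gamma\ge0$ and $A=0$ satisfies NE if and only if $\gamma\le\frac12$.
\end{stm}
\begin{proof}
Sufficiency is (\ref{growth}) with $b=c=0$. If the sum converges, take $V:=v_n$ on the $n$th shell. For $n\le r<n+1$ the inner integral in \eqref{crit} has modulus at most $\sum_{k\ge0}e^{1-k}/v_{n+k}$. This is square summable in $n$, so NE fails. For $V=\pm r^\gamma$ an integration by parts shows that the inner integral is $O(r^{-\gamma})$. So NE fails for $\gamma>\frac12$.
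\end{proof}

\subsection{Homogeneous fields and plane waves}

\begin{stm}{Proposition}\label{stark}
Let $\mathsf B$ be constant and parallel to the third axis $e_3$, possibly zero. Let $\mathsf E=h(x_0)e_3$ with $h\ge0$ continuous, and put $\ell(t):=\int_0^th$. If $\int_0^\infty(1+\ell)^{-2}dt<\infty$, then $P_a^+\to I$ as $a\to\infty$. So every state escapes, and NE fails.
\end{stm}
\begin{proof}
In a suitable gauge the Hamiltonian is $\alpha_3(p_3+\ell(t))+M$, where $p_3=-i\partial_3$ and $M$ is the transverse magnetic Dirac operator including the mass term. The operator $M$ commutes with $p_3$, anticommutes with $\alpha_3$, and satisfies $|M|\ge m$. The spectral subspaces on which $|p_3|\le K$ and $|M|\le K$ are invariant under $\alpha_3$ and the evolution, and their union is dense. We work in one of them.

Note that $\ell(t)\to\infty$. For $\ell(t)>K$ the sign of the Hamiltonian is
\[
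S(t)=\alpha_3\cos\vartheta+\operatorname{sgn}(M)\sin\vartheta,\qquad\vartheta:=\arctan\frac{|M|}{p_3+\ell(t)} .
\]
Here $\vartheta$ commutes with $\alpha_3$ and $M$. Therefore
\[
\|S-\alpha_3\|\le\frac{K}{\ell-K},\qquad\|\dot S\|\le\frac{K\dot\ell}{(\ell-K)^2}.
\]
As in Kato's adiabatic theorem \cite{K50}, $\frac{d}{dt}U^*SU=U^*\dot SU$ for $U=U(t,0)$. So $U^*SU$ converges in norm to a self-adjoint involution $S_\infty$, and $\|U^*\alpha_3U-S_\infty\|\le2K/(\ell-K)$. Thus, if $S_\infty\psi=\pm\psi$,
\[
N:=\int_0^\infty\|(1\mp\alpha_3)\psi(t)\|^2dt<\infty .
\]
Let $a>0$ and $f:=\min\{1,\max\{(x_0\mp x_3)/a,0\}\}$. Then $f=1$ on $\{|x|\le x_0-a\}$, and \eqref{balance} gives
\[
\|(I-P_a^+)\psi\|^2\le\int f(0,x)\,|\psi(0,x)|^2d^3x+\frac{N}{2a}.
\]
The right side tends to zero as $a\to\infty$.
\end{proof}

Every smooth electromagnetic field can be written in the gauge $V=0$, in which $\mathsf E=-\partial_0A$.

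\begin{stm}{Corollary}\label{sharpE}
Let $h\ge0$ be bounded and continuous. Consider the fields with $Z=\emptyset$, $V=0$, continuous $A$ and $\partial_0A$, and $|\mathsf E(\fx)|\le h(|x_0|)$. All of them satisfy NE if and only if
\[
\int_0^\infty\Big(1+\int_0^th\Big)^{-2}dt=\infty .
\]
For $h=(1+t)^{-\gamma}$ with $\gamma\ge0$ this means $\gamma\ge\frac12$.
\end{stm}
\begin{proof}
Apply (\ref{growth}) with $b=c=h$ and $v_n=0$. Since $h$ is bounded, $(\int_0^th^2)^{1/2}\le K(1+\int_0^th)$. The converse is (\ref{stark}).
\end{proof}

By (\ref{growth}) it is even enough that, in every wave zone, $\mathsf E$ is bounded and $\hat x\cdot\mathsf E=O(|x_0|^{-1/2})$. For plane waves no bound is needed. The proof uses Volkov's solution \cite{V35} in light-front form.

\begin{stm}{Theorem}\label{plane}
Let $V=0$ and $A=A(x_0-x_3)$, where $A$ is continuous and orthogonal to $e_3$. Then NE holds.
\end{stm}
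\begin{proof}
Put $s:=x_0-x_3$, $v:=x_0+x_3$, $y:=(x_1,x_2)$, and in this proof $\psi_\pm:=\frac12(1\pm\alpha_3)\psi$. The Dirac equation reads
\[
2i\partial_v\psi_+=M\psi_-,\qquad2i\partial_s\psi_-=M\psi_+,
\]
where $M:=\alpha\cdot(-i\nabla_y-A(s))+\beta m$ and $M^2=|{-i}\nabla_y-A(s)|^2+m^2$. Hence $-4\partial_s\partial_v\psi_-=M^2\psi_-$.

(a) Let $\Lambda^s$ be the light hyperplane $\tau=x_3+s$. There $\cN=1-\alpha_3$. So $R_\tau\psi$ is identified with the restriction $g(s)$ of $\psi_-$ to $\Lambda^s$, with the norm of $L^2(dv\,d^2y)$. The function $g$ is bounded and, by (\ref{trace}), weakly continuous in $s$. Expand it in the exponentials $e^{-ikv+ip\cdot y}$. The equation for $\psi_-$ gives
\[
\hat g(s)=e^{-i\Phi_s}\hat g(0),\qquad\Phi_s(k,p):=\frac1{4k}\int_0^s\big(|p-A|^2+m^2\big)\,ds'.
\]
If $g(0)=0$, then $\psi_-=0$ everywhere, hence $M\psi_+=0$, hence $\psi=0$. By (\ref{flux})(b) the map $\psi\mapsto\hat g(0)$ is therefore unitary.

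(b) Time translations preserve the class of plane waves. So it suffices to prove $P_0^\pm=0$. For $\pm s>0$ let $\Delta^s:=\Lambda^s\cap\{sv>|y|^2\}$. This is the part of $\Lambda^s$ inside the future, respectively past, light cone of the origin.

Let $C\subset\Delta^s$ be compact. For large $\pm t$, the sets $C$ and $\{t\}\times\{|x|>|t|\}$ are disjoint and their union is achronal. So $T(C)\le I-P_0^\pm$, and hence $T(\Delta^s)\le I-P_0^\pm$. It remains to show that $T(\Delta^s)\to I$ as $|s|\to\infty$.

(c) Put
\[
\bar A:=\frac1s\int_0^sA,\qquad\sigma:=\int_0^s|A-\bar A|^2,\qquad d_s:=\sigma+m^2s .
\]
Both $\sigma$ and $d_s$ have the sign of $s$, and $|d_s|\to\infty$. On $\hat g$ the coordinates act as $v=-i\partial_k$ and $y=i\nabla_p$. By (a), $T(\Delta^s)$ corresponds to $1_{(0,\infty)}(X_s/d_s)$, where $X_s:=e^{i\Phi_s}(v-|y|^2/s)e^{-i\Phi_s}$. Conjugation replaces $v$ by $v+\Phi_s/k$ and $y$ by $y+s(p-\bar A)/(2k)$. Since $\int_0^s|p-A|^2=s|p-\bar A|^2+\sigma$, we get on $C_c^\infty(\{k\ne0\})$
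\[
X_s=\frac{d_s}{4k^2}+v-\frac{|y|^2}{s}-\frac{y\cdot(p-\bar A)+(p-\bar A)\cdot y}{2k}.
\]
For $|s|\ge1$, $\bar A$ differs by at most $|\sigma|^{1/2}$ from the mean of $A$ between $0$ and $\operatorname{sgn}s$. Hence $\bar A/d_s\to0$. So $X_s/d_s\to(4k^2)^{-1}$ strongly on $C_c^\infty(\{k\ne0\})$, which is a core of the limit.

Convergence on a core implies strong resolvent convergence. This in turn implies strong convergence of the spectral projections for $(0,\infty)$, because $0$ is not an eigenvalue of the limit \cite[sec.~9.3]{W80}. The limit operator is positive, so $T(\Delta^s)\to I$.
\end{proof}

\begin{stm}{Corollary}\label{constant}
In a constant electromagnetic field an AL obeying Born's rule exists if and only if $\mathsf E\cdot\mathsf B=0$ and $|\mathsf E|\le|\mathsf B|$.
\end{stm}
\begin{proof}
By (\ref{main}) and (\ref{cov}) we have to decide NE, and we may change frame and gauge. If $\mathsf E\cdot\mathsf B=0$ and $|\mathsf E|<|\mathsf B|$, the field is purely magnetic in some frame, and (\ref{gap}) applies. If $\mathsf E\cdot\mathsf B=0$ and $|\mathsf E|=|\mathsf B|$, it is a plane wave with linear $A$, and (\ref{plane}) applies. In all other cases there is a frame in which $\mathsf E\ne0$ and $\mathsf B$ is a multiple of $\mathsf E$, and (\ref{stark}) applies.
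\end{proof}

These are exactly the constant fields for which Schwinger's rate of pair creation \cite{S51} vanishes.

\section{Localization properties of the electron}

For the free electron, \cite{CDM26} proves $\|T^e(\Delta)\|=1$ for determining regions $\Delta$. Bounded subsets of a light hyperplane are not of this kind. The following result covers all regions.

\begin{stm}{Theorem}\label{normone}
In every static field and for every achronal Borel set $\Delta$, one has $\|T^e(\Delta)\|=1$ if $\varpi(\Delta)$ has positive Lebesgue measure, and $T^e(\Delta)=0$ otherwise.
\end{stm}
\begin{proof}
The second claim is clear from the definition of $T$. Let $\Delta\subset\graph\tau$, with $\varpi(\Delta)$ of positive measure. Choose a density point of $\varpi(\Delta)$ outside $Z$ at which $\tau$ is differentiable and which is a Lebesgue point of $\nabla\tau$. After a translation this point is $0$ and $\tau(0)=0$. Put $b:=\nabla\tau(0)$.

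Choose a unit vector $\omega\perp b$, a unit spinor $\xi$ with $(\alpha\cdot\omega)\xi=\xi$, and $h\in C_c^\infty(\{|x|<1\})$ of $L^2$ norm one. Let $D_\perp$ be the part of $-i\alpha\cdot\nabla$ transverse to $\omega$. With $\lambda:=\epsilon^{-2}$ form the wave packet of geometrical optics
\[
\Psi:=e^{i\lambda(\omega\cdot x-x_0)}\Big(u+\frac{1}{2\lambda}D_\perp u\Big),\qquad u:=\epsilon^{-3/2}\,h\Big(\frac{x-x_0\omega}{\epsilon}\Big)\,\xi .
\]
We have $(i\partial_0+i\alpha\cdot\nabla)u=-D_\perp u$ and $(\alpha\cdot\omega)D_\perp u=-D_\perp u$. Moreover $\cV$ is bounded near $0$. Hence for $|x_0|\le3\epsilon$
\[
\|(i\partial_0-H)\Psi\|=O(1),\qquad\|(H-\lambda)\Psi\|=O(\epsilon^{-1}),\qquad\|\Psi\|=1+O(\epsilon).
\]
Let $\psi_\epsilon$ be the wave function that equals $\Psi$ at time $-2\epsilon$. Since $\epsilon^{-1}=o(\lambda)$, its distance from $\cH^e$ tends to zero.

Apply \eqref{tr2} to $\psi_\epsilon-\Psi$, with $\tau$ truncated to $[-2\epsilon,2\epsilon]$. It shows that on $\{|x|<2\epsilon\}$ the function $R_\tau\psi_\epsilon$ differs from $\cN^{1/2}\Psi(\tau(\cdot),\cdot)$ by $O(\epsilon)$ in norm. As $\xi^*\alpha\xi=\omega$, it follows that
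\[
\langle\psi_\epsilon,T(\Delta)\psi_\epsilon\rangle\ge\int_{\varpi(\Delta)\cap\{|x|<2\epsilon\}}(1-\omega\cdot\nabla\tau)\,|u(\tau(x),x)|^2\,d^3x-O(\epsilon).
\]
Substitute $x=\epsilon y$. By the choice of the base point, the integral tends to
\[
\int_{|y|<2}|h(y-(b\cdot y)\omega)|^2\,d^3y .
\]
The shear $y\mapsto y-(b\cdot y)\omega$ has determinant one, and its inverse has norm at most $2$. So this integral equals one.
\end{proof}

\section{Outlook}

Condition NE is necessary and sufficient in every external field, but it refers to the dynamics. We have turned it into an explicit necessary and sufficient condition on the field for central potentials and for constant fields. For fields without symmetry, (\ref{sharpV}) and (\ref{sharpE}) are the best possible conditions in terms of size alone. They do not decide every individual field, and we have no explicit criterion that does. Moving point charges, curved spacetimes and quantized fields are not treated here.

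\end{document}
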